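\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ins}{ins}

\begin{document}
\noindent{\LARGE\bf Hilbert series in the graph minor category}\\

{\small
\begin{quote}
We study Hilbert series of modules over the graph minor category, summed over the rooted maps of a fixed genus. We prove that they are algebraic for all monomial modules, and for all modules of arrow type supported on graphs of bounded treewidth. In particular, for every minor-closed class of graphs and every closed orientable surface, the maps on that surface whose graphs lie in the class have an algebraic generating function.
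\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The setup}

The Hilbert series of a representation of a category records the dimensions of the vector spaces that it assigns to the objects. Sam and Snowden \cite{SS} showed that such a series can often be controlled by encoding morphisms as words in a formal language. Ramos \cite{Ra} carried this out for trees with contractions. For a finitely generated module $M$, he proved that the \emph{Hilbert--Dyck series}, the sum of $\dim M(T)\,t^{|E(T)|}$ over all rooted plane trees $T$, is algebraic. He singled out the graph minor category of \cite{MPR} as a case for further work. That category is the subject of this paper.

Write $\cG$ for the category of finite connected graphs, in which a morphism is a way of obtaining one graph from another by deleting and contracting edges. The part of plane trees will be played by maps. A \emph{rooted map of genus $g$} is a graph embedded in the closed oriented surface of genus $g$, with all faces discs and with a distinguished oriented edge, taken up to orientation-preserving homeomorphism. By convention the single vertex is a rooted map of genus $0$. The \emph{Hilbert--Tutte series} of a $\cG^{op}$-module $M$ is
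\[
HT_{M,g}(t):=\sum_{\fm}\dim_\Q M(G_\fm)\,t^{|E(G_\fm)|},
\]
where $\fm$ runs over the rooted maps of genus $g$ and $G_\fm$ is the graph of $\fm$. If $M$ is supported on trees, then $HT_{M,0}$ is its Hilbert--Dyck series.

Two things change when one passes from trees to graphs. First, finite generation is no longer enough. The module with a basis of spanning trees is generated by one element, but Ai and Shi \cite{AS} showed that it is not Noetherian. Its series in genus $0$ has coefficients $\sim\frac4\pi n^{-3}16^n$ \cite{Mu}, and is therefore transcendental. Ai and Shi also showed that Noetherianity holds for modules which see a morphism only through its effect on edges. We work with the oriented version of this class, the modules of \emph{arrow type}. These are the subquotients of finite sums of tensor powers of the module spanned by oriented edges. Such a module is \emph{monomial} if it is cut out of one tensor power by conditions on basis vectors (see Definition \ref{arrowdef}).

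Second, formal languages no longer suffice. For the constant module, $HT_{M,0}$ is Tutte's series \cite{Tu}, with coefficients $\sim\frac{2}{\sqrt\pi}n^{-5/2}12^n$. No unambiguous context-free language has this growth \cite{BD}.

\subsection{The main theorems}

\begin{thmab}\label{thmA}
For every $g\geq0$ and every monomial $\cG^{op}$-module $M$, the series $HT_{M,g}(t)$ is algebraic. In particular, for every minor-closed class $\mathcal C$ of graphs, the generating function
\[
\sum_{\fm\,:\,G_\fm\in\mathcal C}t^{|E(G_\fm)|}
\]
of the rooted maps of genus $g$ whose graphs belong to $\mathcal C$ is algebraic.
\end{thmab}

There is no hypothesis on the class, and its treewidth need not be bounded. When $\mathcal C$ consists of all graphs, the statement is due to Tutte \cite{Tu} for $g=0$ and to Bender and Canfield \cite{BC} in general. The version for monomial modules allows marked edges. It applies, for instance, to the number of solvable instances of the disjoint paths problem in a map (Theorem \ref{paths}).

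For bounded treewidth we can allow arbitrary linear relations.

\begin{thmab}\label{thmB}
Let $M$ be a $\cG^{op}$-module of arrow type which vanishes on all graphs of sufficiently large treewidth. Then $HT_{M,g}(t)$ is algebraic for every $g\geq0$.
\end{thmab}

The support of $M$ can be any minor-closed class that omits a planar graph \cite{RS5}. The case of trees in genus $0$ is Ramos's theorem on Hilbert--Dyck series.

Both proofs cut a map along short curves, following a rule that needs only a finite amount of information about each part. This resembles a context-free grammar, except that some parts, which we call \emph{atoms}, have no short curve to cut along. We show that a small minor cannot tell apart two atoms of the same topological type and boundary lengths. Atoms therefore never have to be analysed. Their generating function is the known total for all parts, minus the contribution of the parts that can be cut. This subtraction closes the system of equations, and takes us beyond context-free languages.

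\subsection{Other modules and earlier work}

We do not settle the case of a module of arrow type which is not monomial and has support of unbounded treewidth. We expect algebraicity there too. The difficulty is that our proof of Theorem \ref{thmB} needs an ordering of the edges, and we have no useful ordering inside an atom.

Several ingredients come from earlier work. The colouring in Lemma \ref{leading} is that of Ai and Shi \cite{AS}. Folios and the results on disjoint paths are due to Robertson and Seymour, and the rerouting in Lemma \ref{fewlegs} is a standard use of their linkage theorem; compare \cite{GST}. Recovering the count of irreducible objects from a total goes back to Tutte \cite{Tu}, and cutting along leftmost shortest curves is a basic tool of Bouttier and Guitter \cite{BG}. Finite-state methods in bounded treewidth are due to Courcelle \cite{Co}; see \cite{ZW} for a recent application to counting labelled graphs. To our knowledge, Theorems \ref{thmA} and \ref{thmB} are new.

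\section{Background}

\subsection{The graph minor category}

Graphs are finite, and may have loops and parallel edges. An \textbf{arrow} is an edge with an orientation, and $\vec E(G)$ is the set of arrows of $G$.

\begin{definition}\label{arrowdef}
The objects of $\cG$ are the connected graphs. A morphism $G'\to G$ consists of a set of edges of $G'$ to be deleted, a forest of other edges to be contracted, and an isomorphism of the result with $G$. It induces an injection $\vec E(G)\to\vec E(G')$. A \textbf{$\cG^{op}$-module} is a contravariant functor from $\cG$ to finite dimensional $\Q$-vector spaces. We write $\cA$ for the module in which $\cA(G)$ has basis $\vec E(G)$.

A module is of \textbf{arrow type} if it is a subquotient of a finite direct sum of modules $\cA^{\otimes k}$, $k\geq0$. It is \textbf{monomial} if it has the form $U/U'$, where $U'\subseteq U\subseteq\cA^{\otimes k}$ are submodules whose values are spanned by subsets of the basis $\vec E(G)^k$.
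\end{definition}

\begin{example}
The module equal to $\Q$ on a minor-closed class and zero elsewhere is monomial, with $k=0$. For a fixed graph $H$, the span of the injections $\vec E(H)\to\vec E(G)$ induced by morphisms is a monomial submodule of $\cA^{\otimes|E(H)|}$. Hence any finitely generated module on which morphisms act through these injections is of arrow type. This includes every finitely generated module over trees with contractions, extended by zero.
\end{example}

We also need minors of graphs with a list of \textbf{terminals}, which are vertices, possibly repeated. These graphs need not be connected. A minor is formed by deleting and contracting edges, and then discarding isolated vertices that are not terminals. The \textbf{$c$-folio} is the set of isomorphism types of minors with at most $c$ edges. If the edges are oriented and coloured, the surviving edges keep these data. Identifying terminals commutes with deletion and contraction. So if a graph is assembled from parts by identifying terminals, its $c$-folio is determined by theirs.

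For connected graphs without terminals, this notion of minor gives the same injections of arrows as $\cG$, since branch sets can be enlarged until they cover all vertices.

\begin{theorem}[{\cite[1.7]{RS23}}]\label{wqo}
Connected graphs with oriented edges, coloured from a fixed finite set, are well-quasi-ordered by the minor relation.
\end{theorem}

Suppose that the edges of $G$ are oriented and totally ordered. Order the arrows by their edges, putting the chosen orientation before its reverse, and order $\vec E(G)^k$ lexicographically. Given $x=(a_1,\dots,a_k)$, colour each edge $e$ by a word of length $k$. Its $i$th letter says whether $e$ precedes, follows or equals the edge of $a_i$, and in the last case whether $a_i$ has the chosen orientation. Call the coloured graph $G_x$.

\begin{lemma}\label{leading}
For each submodule $U\subseteq\cA^{\otimes k}$ there is an integer $c$ with the following properties.
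\begin{enumerate}
\item The $c$-folio of $G_x$ determines whether $x$ is the largest tuple occurring in some element of $U(G)$. The number of such \textbf{leading} tuples is $\dim U(G)$.
\item If $U$ is spanned by tuples, then whether $x\in U(G)$ is determined by the minors of $G$ with at most $c$ edges in which the arrows of $x$ survive and are marked.
\end{enumerate}
\end{lemma}

\begin{proof}
The count in (1) is linear algebra. If $G_x$ is a coloured minor of $G'_{x'}$, the injection of arrows takes $x$ to $x'$ and takes every tuple less than $x$ to a tuple less than $x'$. So if $x$ is leading, then so is $x'$. By Theorem \ref{wqo}, the coloured graphs of leading tuples have finitely many minimal members, and we let $c$ bound their numbers of edges. Part (2) follows in the same way, using colours that record only the marked arrows.
\end{proof}

\subsection{Quadrangulations with holes}

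\begin{definition}
A \textbf{piece} $P$ is a map on a closed oriented surface, with vertices properly coloured black and white, and with $n\geq1$ numbered faces called \textbf{holes}. Each hole has a distinguished black corner. All other faces have degree four and are called \textbf{quadrangles}; their number is $|P|$. The boundary walk of a hole is its \textbf{contour}, and need not be simple.

The \textbf{shape} of $P$ is $(g;\ell_1,\dots,\ell_n)$, where $g$ is the genus and the $\ell_i$ are the degrees of the holes. Its \textbf{complexity} is $\kappa=3g+n$. The graph $G(P)$ has the black vertices as vertices, the black diagonals of the quadrangles as edges, and the vertices at the black corners of the holes as terminals.
\end{definition}

The \textbf{radial graph} of a map has a black vertex for each vertex, a white vertex for each face, and an edge for each corner. Its faces correspond to the edges of the map. This classical bijection identifies maps of genus $g$ having $n$ numbered arrows on distinct edges with pieces of shape $(g;4,\dots,4)$. The graph of the map is $G(P)$ with one more edge across each hole.

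\begin{theorem}[see \cite{CF}]\label{totals}
For every shape $s$, the series $T_s(t)=\sum_Pt^{|P|}$, summed over the pieces of shape $s$, is algebraic.
\end{theorem}

Indeed, \cite{CF} expresses the generating function of rooted bipartite maps of genus $g$ in terms of variables marking the number of edges, the degree of the root face, and the number of other faces of each degree. The expression is algebraic when finitely many degrees are allowed for the other faces. One obtains $T_s$ by extracting a coefficient, differentiating and specializing.

Let $\Sigma(P)$ be the surface of $P$ with a small open disc removed from each hole. Homotopies take place in $\Sigma(P)$. An \textbf{arc} is a walk, possibly of length zero, from a corner of a hole to a corner of a hole. We extend it through these corners to $\partial\Sigma(P)$, and homotopies of arcs fix the ends. A \textbf{boundary arc} is one that follows a contour in one direction.

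\begin{definition}
Fix $N\geq4$. An arc is \textbf{bad} if it has length at most $N$, is not a boundary arc, and is not homotopic to a strictly shorter boundary arc. A piece is an \textbf{atom} if all holes have degree greater than $4N$, all closed walks of length at most $N$ are contractible, and no arc is bad.
\end{definition}

In an atom $A$, no vertex has two corners in holes. The contours are thus disjoint cycles, and we identify $\Sigma(A)$ with the union of the quadrangles. Its black boundary vertices are called \textbf{ports}.

Take a subgraph of a piece $P$ which contains the contours and has no isolated vertices. Any face of this subgraph other than a hole can be cut open along its boundary and regarded as a piece. If it is an atom, we call it an \textbf{atom in $P$}. A \textbf{swap} replaces an atom in $P$ by another atom of the same shape. Note that distinct ports of an atom in $P$ may be the same vertex of $P$.

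\subsection{Disjoint paths}

A \textbf{linkage} is a family of disjoint paths. It is \textbf{vital} if it covers all vertices and no other linkage joins the same pairs of ends.

\begin{theorem}[\cite{RS21}]\label{vital}
For every $p$ there is $w$ such that any graph with a vital linkage of at most $p$ paths has treewidth at most $w$.
\end{theorem}

Let $\Gamma$ be a map on a closed surface $S$. Let $K$ be its radial graph, and assume that the faces of $K$ are bounded by $4$-cycles. An \textbf{even slope} of order $\theta\geq3$ assigns to each cycle $\gamma$ of $K$ of length less than $2\theta$ a closed disc $\ins(\gamma)$ bounded by $\gamma$, subject to three conditions:
\begin{itemize}
\item if $\gamma'\subseteq\ins(\gamma)$, then $\ins(\gamma')\subseteq\ins(\gamma)$;
\item if three internally disjoint paths with the same ends form three such cycles, then one of the three discs contains the other two;
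\item each closed face of $K$ is the disc assigned to its boundary.
\end{itemize}
An even slope determines a respectful tangle $\cT$ of order $\theta$ in $\Gamma$ \cite[\S6]{RS11}. This is a choice of a small side $X$ for each separation $(X,Y)$ of order less than $\theta$. A vertex set $Z$ is \textbf{free} if no $(X,Y)\in\cT$ of order less than $|Z|$ has $Z\subseteq V(X)$.

\begin{theorem}[{\cite[\S\S6, 8]{RS11}, \cite[(3.2)]{RS12}}]\label{surface}
In this situation the following hold.
\begin{enumerate}
\item If $(X,Y)\in\cT$, then each edge of $X$ lies in $\ins(\gamma)$ for a cycle $\gamma$ whose black vertices belong to $V(X)\cap V(Y)$.
\item For vertices $a,b$ of $K$, consider the closed walks in $K$ of length less than $2\theta$ such that each of $a,b$ lies on the walk or in the disc of one of its cycles. Let $d(a,b)$ be half the least length of such a walk, or $\theta$ if there is none. Then $d$ is a metric, and for each $a$ there is $b$ with $d(a,b)\geq\theta-2$.
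\item For all $S$ and $q$ there is $\theta_0$ such that the following holds whenever $\theta\geq\theta_0$. Let $\Delta_1,\Delta_2,\dots$ be at most $q$ disjoint closed discs. Suppose that $\Delta_i$ lies in the closure of a face $r_i$ of $\Gamma$ and meets $\Gamma$ in a free set $Z_i$ of at most $q$ vertices on its boundary, and that $d(r_i,r_j)\geq\theta_0$ for $i\neq j$. If the parts of a partition of $\bigcup Z_i$ lie in disjoint trees drawn in $S$ and meeting the discs only in $\bigcup Z_i$, then they lie in disjoint trees of $\Gamma$.
\end{enumerate}
\end{theorem}

\section{The proof of the main theorems}

The proof has three steps. We show that swaps do not affect small minors, we give a rule for cutting the pieces that are not atoms, and we turn this rule into polynomial equations.

\subsection{Swapping atoms}

Let $A$ be an atom in $P$. Let $O$ be the part of $G(P)$ outside $A$, obtained by deleting the edges of $G(A)$ and the interior vertices of $A$. A \textbf{drawing} is a graph $J$ without isolated vertices, embedded in $\Sigma(A)$ and meeting the boundary only in vertices that are ports. We form $O\cup J$ by identifying each port with the corresponding vertex of $O$. Thus $G(P)=O\cup G(A)$.

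\begin{lemma}\label{fewlegs}
For all $c,z,\kappa_0$ there is $m$, independent of $N$, with the following property. Suppose that $G(P)$ has at most $z$ terminals and $A$ has complexity at most $\kappa_0$. Then each $H$ in the $c$-folio of $G(P)$ is a minor of $O\cup J$ for some drawing $J$ with at most $m$ edges.
\end{lemma}

\begin{proof}
Keep the edges that survive in $H$, together with minimal trees in the branch sets joining their ends and the terminals. This gives a subdivision of a graph $H^*$ which has $H$ as a minor, includes the terminals among its vertices, and has at most $p=p(c,z)$ edges. Call the vertices of $H^*$ \emph{nodes} and its subdivided edges \emph{threads}. A \emph{leg} of a drawing is an end of an edge at a port.

Choose a drawing $J$ with as few legs as possible such that $O\cup J$ contains a subdivision of $H^*$, with the same terminals. We may assume that $J$ lies in this subdivision. It is enough to bound the number of legs, because we can then suppress the interior vertices that are not nodes.

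Picture the legs as ending at distinct boundary points. A \emph{chord} is a part of a thread running through the interior of $\Sigma(A)$ from one leg to another. If two chords of one thread bordered the same component of $\Sigma(A)\setminus J$, we could join them across that component and save two legs. Hence, for any drawing with the least number of legs,
\begin{equation}\label{star}
\text{each component of $\Sigma(A)\setminus J$ borders at most $p$ chords.}
\end{equation}

Separate the threads at the nodes, so that they form a linkage $L$. Take $w$ from Theorem \ref{vital} and put $r=w+2$. In a thin collar of each boundary component with legs, draw disjoint cycles $B_1,\dots,B_r$ parallel to the boundary. Number them inwards, and let each cross every leg once. Let $B$ be the union of all these cycles. Among the linkages in $L\cup B$ joining the same pairs as $L$, choose $L'$ with the fewest edges outside $B$. It gives a new drawing whose legs are among the old ones. So it uses all the legs, and satisfies \eqref{star}.

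In $L'\cup B$, contract the edges common to $L'$ and $B$. Then contract further edges of $B$ until every vertex lies on $L'$. A second linkage joining the same pairs in this graph would omit an edge of $L'$, and would lift to a linkage with fewer edges outside $B$. So $L'$ has become vital, and the contracted graph has treewidth at most $w$.

Now fix one collar, and consider the components of the intersection of $L'$ with it. At most $w+1$ of them meet all of $B_1,\dots,B_r$. Otherwise the unions of one such component and one cycle would form a bramble of order $w+2$ in the contracted graph. So at most $2w+2$ legs belong to components reaching $B_r$. Call these legs \emph{long}.

The other legs are paired by chords lying in the collar, each of which cuts off a disc. If a chord meets $B_j$, then any chord enclosing it meets some $B_{j'}$ with $j'>j$, because the original legs continue through all $r$ cycles. Thus the chords are nested to depth less than $r$. By \eqref{star}, each chord immediately encloses at most $p$ others. Also, there are at most $p$ outermost chords between consecutive long legs, or around the whole collar if no leg is long. This bounds the number of legs in terms of $p$ and $w$, and there are at most $\kappa_0$ collars.
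\end{proof}

\begin{lemma}\label{universal}
For all $m,\kappa_0$, the following holds when $N$ is large enough. Let $A$ be an atom of complexity at most $\kappa_0$, and let $J$ be a drawing in $\Sigma(A)$ with at most $m$ edges. Then $J$ has a minor model in $G(A)$ in which each port of $J$ lies in its own branch set and no other port is used.
\end{lemma}

\begin{proof}
Let $Z$ be the set of ports in $J$. Enlarge it to $Z^+$ by adding the two ports next to each member of $Z$, and enough others that each contour has at least three. Choose a simplicial triangulation $J^+$ of $\Sigma(A)$ which contains a subdivision of $J$ and has $Z^+$ as its set of boundary vertices. Only finitely many triples $(\Sigma(A),J,Z^+)$ arise up to homeomorphism. We may therefore assume that $J^+$ has at most $q=q(m,\kappa_0)$ edges. Take $\theta_0\geq\max(3,q)$ as in Theorem \ref{surface}(3), for the parameter $q+\kappa_0$ and all surfaces of genus at most $\kappa_0$. Put $\theta=(q+2)(\theta_0+2)$, and suppose that $N\geq4\theta$.

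\medskip\noindent\textbf{STEP 1: The radial graph.}
Two parallel edges of $A$ bound a disc. Removing its interior and identifying the two edges gives an atom with the same boundary, whose graph is a subgraph of $G(A)$. So we may assume that $A$ has no parallel edges.

The graph $\Gamma=G(A)$ is a map on the closed surface $S$ of $A$. It has one face for each interior white vertex, and one face $r_i$ containing the $i$th hole and the white vertices of its contour. Its radial graph $K$ is obtained from $A$ by merging those white vertices into $r_i$, and merging the two contour edges at each port. A path in $K$ between hole faces, or a cycle through one of them, thus gives an arc of $A$. If it meets no other hole face, this arc has the same length and the same black vertices. Since $A$ has no bad arcs of length one or two, $K$ has no parallel edges. Its faces are therefore bounded by $4$-cycles.

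\medskip\noindent\textbf{STEP 2: The slope.}
Let $\gamma$ be a cycle of $K$ of length less than $2\theta$. It meets at most one $r_i$, as an arc of this length between different holes would be bad. If it meets none, it bounds a disc in $\Sigma(A)$. If it meets $r_i$, its arc is homotopic to an interval of the contour of no greater length. Then $\gamma$ bounds a disc consisting of the region between the two and a sector of the hole. Call this disc $\ins(\gamma)$.

The disc contains fewer than $2\theta$ ports, while each contour has more than $8\theta$. So $\ins(\gamma)$ is the only disc bounded by $\gamma$ with fewer than $2\theta$ ports. This gives the first and third conditions for an even slope. If the second failed, three such discs would cover $S$, which is impossible. Note that $r_i\in\ins(\gamma)$ only if $r_i\in\gamma$. It follows that $d(r_i,r_j)=\theta$ for $i\neq j$.

\medskip\noindent\textbf{STEP 3: Free sets.}
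Let $(X,Y)\in\cT$ and $W=V(X)\cap V(Y)$. We claim that $X$ contains at most $|W|$ ports of any one contour. Consider the arcs between white corners of this contour whose black vertices are distinct and lie in $W$. Such an arc is homotopic to an interval of the contour of no greater length, which we say it \emph{covers}. The interval has at most as many ports as the arc has black vertices.

Every port of $X$ on this contour lies in a covered interval. For a port in $W$ use its two contour edges, and for any other use Theorem \ref{surface}(1). Suppose that two of our arcs share a black vertex. Then any two of their four ends are joined by another such arc. The four ends are therefore within distance $2\theta$ of each other along the contour, and the arc between the outermost two covers both original intervals. Hence the arcs in a smallest family covering all these ports have disjoint sets of black vertices. This proves the claim.

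In particular, the members of $Z^+$ on each contour form a free set. The two ends of any edge of $\Gamma$ also form a free set. Indeed, $K$ has no $2$-cycles, so a small side of order at most one has no edges.

\medskip\noindent\textbf{STEP 4: The model.}
Follow a path in $K$ from $r_1$ to a vertex at distance at least $\theta-2$. Along it we find faces $f_1,\dots,f_q$ of $\Gamma$ with
\[
0\leq d(r_1,f_j)-j(\theta_0+2)\leq1 .
\]
By the triangle inequality, all the $f_j$ and $r_i$ are pairwise at distance at least $\theta_0$. For the $j$th edge of $J^+$, choose an edge $e_j$ of $f_j$, and a disc in the closure of $f_j$ meeting $\Gamma$ in the two ends of $e_j$. In each hole, choose a disc meeting the contour in its members of $Z^+$.

Removing a small disc from the middle of each edge of $J^+$ leaves disjoint trees. A homeomorphism of $S$ fixing the discs in the holes takes these small discs to the chosen ones, and the loose ends of the trees to the ends of the $e_j$. Theorem \ref{surface}(3) gives corresponding disjoint trees in $\Gamma$. Together with the $e_j$, they form a model of $J^+$ in which each member of $Z^+$ lies in its own branch set.

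\medskip\noindent\textbf{STEP 5: The other ports.}
Put a new vertex in each hole, and join it to the members of $Z^+$ on the contour. Contracting the branch sets embeds in $S$ the graph obtained from $J^+$ by coning off each boundary cycle. This is a simple graph with as many edges as a triangulation of $S$, so by Euler's formula all faces of the embedding are triangles.

Suppose that a port $u\notin Z^+$ lies in the branch set of $v$. Let $y,y'$ be the members of $Z^+$ on either side of $u$. A segment from the new vertex to $u$ runs in the triangle with corners $y$, $y'$ and the new vertex. Hence $v\in\{y,y'\}$. Neither of these is in $Z$, because the ports next to a member of $Z$ belong to $Z^+$. Restricting the model to the subdivision of $J$ now proves the lemma.
\end{proof}

\begin{proposition}\label{swap}
For all $c,z,\kappa_0$, the following holds when $N$ is large enough. If $G(P)$ has at most $z$ terminals, then swapping an atom of complexity at most $\kappa_0$ in $P$ does not change the $c$-folio of $G(P)$.
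\end{proposition}

\begin{proof}
Let $A$ be swapped for $A'$, and identify their surfaces. By Lemma \ref{fewlegs}, any $H$ in the folio is a minor of $O\cup J$ with $J$ of bounded size. Apply Lemma \ref{universal} to $A'$. The model uses no ports outside $J$, so $O\cup J$ is a minor of $O\cup G(A')$, even when several ports are the same vertex of $O$. The reverse inclusion follows by symmetry.
\end{proof}

\subsection{Cutting pieces}

\emph{For the rest of this subsection we fix $N$ and $\kappa_0$, and consider pieces of complexity at most $\kappa_0$.}

A shortest noncontractible closed walk in a piece is a cycle, since otherwise it splits into two shorter closed walks. Fix the oriented free homotopy class of one such cycle. Each shortest cycle in the class has a unique closed lift going once around the corresponding annular cover. We call the cycle \textbf{leftmost} if the region to the left of its lift is contained in that of every other.

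\begin{lemma}\label{leftmost}
Each such class has a unique leftmost cycle. If the shortest noncontractible cycles have length at most $N$, they lie in at most $\nu=\nu(N,\kappa_0)$ classes.
\end{lemma}

\begin{proof}
Let $\lambda$ be the shortest length, and let $X,X'$ be the regions to the left of two lifts. The boundaries of $X\cap X'$ and $X\cup X'$ have total length at most $2\lambda$. Each contains a cycle going once around the annulus, and this has length at least $\lambda$. So $X\cap X'$ is again the left region of a shortest cycle in the class. There are finitely many such regions, so one is smallest.

Two cycles of length at most $N$ can be perturbed to cross at most $N$ times. On a fixed compact surface, a family of pairwise nonhomotopic simple closed curves with this property has bounded size \cite{JMM}.
\end{proof}

Let $P$ be a piece which is neither an atom nor a single edge. We define a finite nonempty set $\cD(P)$ of \textbf{moves}, using the first of the following cases that applies. Arcs are ordered by their starting corner, and then lexicographically by the turns they take, measured in the cyclic order at each vertex. Arcs of length zero with the same starting corner are ordered by their final corner.

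\medskip\noindent\textbf{CASE 1: Some vertex has two corners in holes.} Cut along the first arc of length zero between distinct corners.

\medskip\noindent\textbf{CASE 2: Some hole has degree at most $4N$.} In the first such hole, delete the edge following the distinguished corner. The other side of this edge is a quadrangle, since Case 1 does not apply and $P$ is not a single edge. The quadrangle merges with the hole, whose degree grows by two.

\medskip\noindent\textbf{CASE 3: Some noncontractible closed walk has length at most $N$.} Cut along a leftmost shortest noncontractible cycle. There is one move for each oriented class and each choice of a black base vertex on its leftmost cycle.

\medskip\noindent\textbf{CASE 4: Some arc is bad.} Cut along the first of the shortest bad arcs. This arc repeats no vertex, since any loop in it would be contractible and could be removed.

\medskip
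A move produces one or two pieces, its \textbf{parts}. We order the parts, and number and root their holes, by a fixed convention depending only on the position of the cut relative to the contours. Call a shape \textbf{admissible} if its complexity $\kappa$ is at most $\kappa_0$ and its holes have degree at most $3^{\kappa_0-\kappa}(4N+2)$. There are finitely many admissible shapes. Call one shape \textbf{smaller} than another if it has lower complexity, or the same complexity and a lower sum of hole degrees.

\begin{lemma}\label{progress}
If $P$ has admissible shape, then so do the parts of any move. Each part has fewer quadrangles than $P$, or has smaller shape.
\end{lemma}

\begin{proof}
Case 2 is clear. A cut with only one part lowers the complexity. For a cut with two parts, the complexities add up to $\kappa+1$ for an arc. For a cycle they add up to $\kappa+2$, and each is at least $2$. So complexity never grows. If it drops, the part is admissible, because a new hole is made from at most two old contours and two copies of the cut.

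Suppose that a part $P_1$ has the same complexity as $P$. The other part $P_2$ is then a disc, or an annulus in Case 3. The contours of $P_1$ are those of $P$ with some stretch $\beta$ replaced by the cut $\alpha$. In Cases 1 and 3, $\alpha$ is strictly shorter than $\beta$. In Case 4 it is homotopic to $\beta$, and is no longer than $\beta$ because it is bad. So $P_1$ is admissible, and has smaller shape unless we are in Case 4 with equal lengths.

In that situation $P_2$ has a quadrangle. Otherwise it would be a tree whose contour consists of the path $\alpha$ and a walk $\beta$ of the same length. This would force $\alpha=\beta$, but $\alpha$ is not a boundary arc.
\end{proof}

\begin{lemma}\label{blind}
A swap does not change which case applies. The cuts, or the edge chosen in Case 2, avoid the interior of the swapped atom, and are the same before and after the swap.
\end{lemma}

\begin{proof}
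Cases 1 and 2 involve only the contours. Consider an arc or noncontractible closed walk of length at most $N$ which uses an interior edge of the atom. It cannot stay in the interior, so it contains an arc of the atom which is not a boundary arc. Replacing this by a shorter homotopic boundary arc shortens the walk. The new walk is still bad or noncontractible if the old one was. Hence the shortest walks in Cases 3 and 4 avoid the interior of the atom. The two surfaces are homeomorphic by a map which is the identity outside that interior, and this preserves all the choices made.
\end{proof}

The \textbf{scheme} $\sigma$ of a move records how to reassemble $P$ from the parts. It consists of the case, the shapes, the positions on the contours of the edges and corners to be joined, the orientation and base point of the cut, and the numbering and rooting of the holes of $P$. There are finitely many schemes on admissible shapes. The piece $P$ and the move are determined by $\sigma$ and the parts, and we write $P=\sigma(P_1,P_2)$, omitting $P_2$ if there is only one part. Put
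\[
\omega_\sigma(P_1,P_2)=1/|\cD(P)|
\]
if $\sigma,P_1,P_2$ arise from a move on some piece $P$, and put $\omega_\sigma(P_1,P_2)=0$ otherwise.

A \textbf{sketch} of $P$ is the oriented homeomorphism type of its surface, with the numbered rooted holes, together with a vertex-coloured subgraph consisting of the contours and at most $\nu N$ further edges. The \textbf{profile} of $P$ is its set of sketches. Each shape has finitely many sketches, and hence finitely many profiles.

\begin{lemma}\label{profile}
For a fixed scheme, the profiles of the parts determine $\omega_\sigma(P_1,P_2)$. If this is nonzero, they also determine the profile of $\sigma(P_1,P_2)$.
\end{lemma}

\begin{proof}
The contours of the parts determine whether reassembly gives a piece with a cut of the stated kind. In Case 2, regard the boundary of the restored quadrangle as the cut. A subgraph of $P$ consisting of the contours, the cut and at most $\nu N$ further edges is obtained by gluing sketches of the parts. Its homeomorphism type is determined by those sketches. So we know the types of all these subgraphs, and in particular the profile of $P$.

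These types show which case applies, and give the least length of a noncontractible cycle or bad arc. They show whether the cut is leftmost or first, since this is tested against one competitor at a time. Finally, they give the number of classes in Case 3, since one cycle from each class uses at most $\nu N$ edges in total.
\end{proof}

\subsection{The equations}

We use the standard Jacobian criterion. Let $\mathbb K\subseteq\Q((t))$ be a field, and let a vector $F$ of power series satisfy $F=\Phi(F)$, where $\Phi$ is polynomial over $\mathbb K$. If $\det(I-\Phi'(F))\neq0$, then the entries of $F$ are algebraic over $\mathbb K$ \cite[VIII, \S5]{La}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $M=U/U'$ with $U'\subseteq U\subseteq\cA^{\otimes k}$ spanned by tuples. Take $c$ as in Lemma \ref{leading}(2) for both submodules. Put $\kappa_0=3g+k+1$ and $z=2k+2$, and choose $N$ by Proposition \ref{swap}.

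On the pieces of each admissible shape, consider the equivalence relation generated by two kinds of steps:
\begin{itemize}
\item passing to a piece with the same profile and the same $c$-folio;
\item swapping an atom of complexity at most $\kappa_0$.
\end{itemize}
The first kind ensures that there are finitely many classes. The second ensures that all atoms of a shape $s$, if there are any, lie in one class $\tau_s$. For a class $\tau$, put $F_\tau=\sum_{P\in\tau}t^{|P|}$. We claim that each $F_\tau$ is algebraic.

First, $\omega_\sigma(P_1,P_2)$ depends only on the classes of the parts, and so does the class of $\sigma(P_1,P_2)$ when the weight is nonzero. For a step of the first kind, this follows from Lemma \ref{profile} and the behaviour of folios under gluing. Here $G(P)$ is obtained from the graphs of the parts by identifying terminals, or in Case 2 by adding an edge between terminals. For a step of the second kind it follows from Lemma \ref{blind}, since an atom in a part is an atom in $P$.

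The weights of the moves on any one piece add up to $1$. So a class $\tau$ containing no atom satisfies
\begin{equation}\label{grammar}
F_\tau=\epsilon_\tau+\sum_{\sigma(\tau_1,\tau_2)=\tau}\omega_\sigma(\tau_1,\tau_2)\,t^{e(\sigma)}F_{\tau_1}F_{\tau_2}.
\end{equation}
Here $\epsilon_\tau$ is $1$ if $\tau$ contains the single edge and $0$ otherwise, and $e(\sigma)$ is $1$ in Case 2 and $0$ otherwise. The factor $F_{\tau_2}$ is omitted for moves with one part. The sum is finite and involves only admissible shapes, by Lemma \ref{progress}. For the classes containing atoms we use instead
\begin{equation}\label{subtract}
F_{\tau_s}=T_s-\sum_{\tau\neq\tau_s}F_\tau ,
\end{equation}
where $\tau$ runs over the other classes of shape $s$. Substituting \eqref{grammar} into the right side of \eqref{subtract} gives a polynomial system $F=\Phi(F)$. Its coefficients lie in the field generated by $t$ and the $T_s$, which is algebraic over $\Q(t)$ by Theorem \ref{totals}.

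Evaluate the Jacobian $\Phi'(F)$ at $t=0$. A term of \eqref{grammar} contributes to the derivative in $F_{\tau_1}$ only if $e(\sigma)=0$, and $\tau_2$ is absent or contains a piece without quadrangles. Using that piece as $P_2$ gives $|P_1|=|P|$. By Lemma \ref{progress}, the shape of $\tau_1$ is then smaller than that of $\tau$. The same holds with $\tau_1$ and $\tau_2$ exchanged. So the Jacobian is nilpotent at $t=0$, and $\det(I-\Phi'(F))$ has constant term $1$. The claim follows.

Apart from its constant term, $HT_{M,g}$ counts rooted maps with a tuple $x$ lying in $U$ but not in $U'$. Split this count according to which of the root and the $k$ marked arrows share an edge, and whether their orientations agree. For a pattern with $n$ distinct edges, we are counting certain pieces of shape $(g;4,\dots,4)$ with weight $t^{n+|P|}$. By Lemma \ref{leading}(2), the $c$-folio of $G(P)$ determines whether $P$ is counted. These pieces have at most $z$ terminals, so by Proposition \ref{swap} their folios are constant on each class. Hence $HT_{M,g}$ is a constant plus a finite sum of series $t^nF_\tau$.
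\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $M$ vanishes on graphs of treewidth greater than $w$. Put $\kappa_0=3g+1$. By Lemma \ref{universal}, we can choose $N$ so that every atom of complexity at most $\kappa_0$ has a model of the $(w+1)\times(w+1)$ grid avoiding its ports.

Starting from a piece of admissible shape, choose a move uniformly at random, and continue in the parts. This terminates by Lemma \ref{progress}. Call the record of the process a \emph{history} if it ends with single edges only, and weight each history by its probability. For a rooted map $\fm$ with at least one edge, let $\pi(\fm)$ be the total weight of the histories of its piece, which has shape $(g;4)$. If $\pi(\fm)\neq1$, the process can reach an atom, so $G_\fm$ has treewidth greater than $w$. Therefore
\[
\dim M(G_\fm)=\pi(\fm)\dim M(G_\fm)
\]
for all these maps.

A submodule of a finite direct sum has a filtration whose factors are submodules of the summands. So $\dim M$ is an integer combination of functions $\dim U$ with $U\subseteq\cA^{\otimes k}$. It remains to show that, for each such $U$,
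\begin{equation}\label{goal}
\sum_\fm\pi(\fm)\dim U(G_\fm)\,t^{|E(G_\fm)|}
\end{equation}
is algebraic. Take $c$ as in Lemma \ref{leading}(1).

A history orders the edges of $G(P)$. An edge removed in Case 2 comes before all edges of the part, and the edges of a first part come before those of a second part. Orient each edge by a fixed rule when it is removed. A \emph{decorated piece} is a piece with a history and with an arrow $a_i$ of $G(P)$ for each $i$ in some subset of $\{1,\dots,k\}$. Colour its edges as in Lemma \ref{leading}, leaving blank the letters for the other indices. The \emph{class} of a decorated piece consists of its shape, its profile, this subset, and its coloured $c$-folio. There are finitely many classes. Let $F_\tau$ be the sum of $t^{|P|}$ over the class $\tau$, with each term multiplied by the weight of the history.

When two parts with disjoint sets of indices are glued, each edge of the first precedes all marked edges of the second. So the blank letters are filled in uniformly on each part. In Case 2 we also choose which new indices to place on the restored edge, and their orientations. Together with Lemma \ref{profile}, this shows that the class of the result is determined by the scheme, these choices and the classes of the parts. Hence the $F_\tau$ satisfy a system of the form \eqref{grammar}, this time with no atoms. Its Jacobian is nilpotent at $t=0$ for the same reason as before, so they are algebraic.

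Finally, restore the root edge as the first edge, and place the remaining indices on it in all possible ways. By Lemma \ref{leading}(1), the class and these choices determine whether the resulting tuple is leading. For each history, the number of leading tuples is $\dim U(G_\fm)$. Thus \eqref{goal} is a finite linear combination of the series $tF_\tau$.
\end{proof}

\section{Applications of the main theorems}

Theorem \ref{thmA} applies directly to the maps of genus $g$ whose graphs are planar, apex, linklessly embeddable, $K_r$-minor-free, or of treewidth at most $w$. In each case the number of maps with $n$ edges satisfies a linear recurrence with polynomial coefficients, as the coefficients of any algebraic series do. The proof does not require knowing the excluded minors.

Our next application uses marked edges.

\begin{definition}
Let $p_k(G)$ be the number of tuples $(e_1,f_1,\dots,e_k,f_k)$ of distinct edges for which $G$ has $k$ disjoint paths, the $i$th containing $e_i$ and $f_i$. Let $q_k(G)$ be the number of $k$-tuples of distinct edges lying on a common cycle.
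\end{definition}

\begin{theorem}\label{paths}
For all $g,k,j\geq0$, the series
\[
\sum_\fm p_k(G_\fm)^j\,t^{|E(G_\fm)|}\qquad\text{and}\qquad\sum_\fm q_k(G_\fm)^j\,t^{|E(G_\fm)|},
\]
summed over the rooted maps of genus $g$, are algebraic.
\end{theorem}

\begin{proof}
Disjoint paths in a minor lift to disjoint paths containing the same edges, and cycles lift to cycles. So the tuples of arrows lying over the tuples counted by $p_k$ span a monomial submodule of $\cA^{\otimes2k}$. Its dimension is $4^kp_k(G)$, and its $j$th tensor power is again monomial. The same holds for $q_k$, with dimension $2^kq_k(G)$. Now apply Theorem \ref{thmA}.
\end{proof}

Our last application concerns modules given by homology. The \textbf{matching complex} $\mathcal M(G)$ has as faces the sets of pairwise disjoint non-loop edges of $G$. Its homology groups form $\cG^{op}$-modules \cite{MR}, whose finite generation was proved in \cite{AS}.

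\begin{theorem}
For all $i,g\geq0$, the series
\[
\sum_\fm\dim_\Q\widetilde H_i(\mathcal M(G_\fm);\Q)\,t^{|E(G_\fm)|},
\]
summed over the rooted maps of genus $g$, is algebraic.
\end{theorem}

\begin{proof}
Send each edge to the sum of its two arrows, and each oriented $i$-face to the corresponding alternating tensor. This embeds the module of $i$-chains in $\cA^{\otimes(i+1)}$, so the homology is of arrow type. By the connectivity bound of Aharoni and Haxell \cite{AH}, the group $\widetilde H_i(\mathcal M(G);\Q)$ vanishes when $G$ has a matching of $2i+4$ edges. Otherwise the ends of a maximal matching form a set of at most $4i+6$ vertices meeting every non-loop edge, and $G$ has treewidth at most $4i+6$. So Theorem \ref{thmB} applies.
\end{proof}

\end{document}
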